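\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{{\bf F}}
\newcommand{\eps}{\varepsilon}

\title{Dual $3$-nets with a linear component\\ and order larger than the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{A,B,C\}$ be a dual $3$-net of order $n$ in a projective plane over a field of characteristic $p>0$, with $C$ on a line. Blokhuis, Korchm\'aros and Mazzocca proved that $A\cup B$ lies on a conic if $n\le p$. We determine exactly for which orders $n\le cp^2$ this conclusion holds, where $c>0$ is an absolute constant. It fails precisely for $n=mp$ with $m\mid p\pm1$ and for $n=m(p+1)$ with $m\mid p-1$, where $m\ge2$. Every counterexample in this range is invariant under a group of $p$ elations or of $p+1$ homologies. The exponent $2$ is best possible. We also prove two results with explicit ranges. For $p\ge11$ the conclusion holds for all $n<2p$, which is sharp. For $n\le p^2/9$ the set $A\cup B$ lies on a conic or on fewer than $3n/p$ lines.
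\end{abstract}

\section{The problem and the results}
Three pairwise disjoint sets $A,B,C$ of $n$ points in $PG(2,\F)$ form a \emph{dual $3$-net of order $n$} if any line that meets two of them contains exactly one point of each. The three sets are its \emph{components}. Such a configuration realizes a latin square by collinear triples. The standard examples are cosets on plane cubics \cite{yu}.

Let $p>0$ be the characteristic of $\F$. Blokhuis, Korchm\'aros and Mazzocca \cite[Theorem 5.1]{bkm} proved:
\begin{quote}
\emph{If $n\le p$ and $C$ is contained in a line, then $A\cup B$ is contained in a (possibly reducible) conic.}
\end{quote}
They also gave counterexamples of order $p^2$ for $p>3$ \cite[Section 4]{bkm}. The later classification theorems \cite{knp,bkn,kn} assume that the characteristic is zero or larger than $n$. As far as we know, the range $n\le p$ has not been extended.

Our main result, Theorem \ref{main}, treats all orders $n\le cp^2$, for an absolute constant $c>0$. In this range the conclusion fails exactly for the orders
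\[
n=mp\quad(m\mid p-1\ \text{ or }\ m\mid p+1),\qquad n=m(p+1)\quad(m\mid p-1),\qquad m\ge2.
\]
Every counterexample admits a group of perspectivities of order $p$ or $p+1$ whose axis contains $C$. Two steps of the proof have explicit ranges. Theorem \ref{small} replaces $n\le p$ by the sharp bound $n<2p$ when $p\ge11$. Theorem \ref{lines} shows that, for $n\le p^2/9$, the set $A\cup B$ lies on a conic or on lines that each contain more than $2p/3$ of its points.

The examples of order $p^2$ show that the range of Theorem \ref{main} is optimal up to the constant, and Example \ref{norm} shows that further types occur beyond $p^2$. We have not been able to decide whether Theorem \ref{main} holds for all $n<p^2$, nor whether Theorem \ref{small} holds for $p=5,7$. The latter theorem fails for $p=3$.

As in \cite{bkm}, we start from R\'edei polynomials. For $n>p$ only some of the power sum identities of \cite{bkm} survive. They put $A\cup B$ on a curve of low degree, by a Cayley--Bacharach argument of a familiar kind; compare \cite{ep,pi}. They also produce syzygies of $1,x^p,y^p$ of low degree on this curve. Such syzygies are studied in Hilbert--Kunz theory, see \cite{tr}; here they force the curve to be a conic or a union of lines. Of the cited papers, only \cite{bkm} is needed for the proofs.

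Throughout, $n\ge2$ and $C$ lies on the line at infinity, so that $S=A\cup B$ lies in $AG(2,\F)$. We take $\F$ algebraically closed. This loses nothing: lying on a conic is a linear condition, and the lines and perspectivities that we find are determined by points of $S$.

\section{Examples with two components not on a conic}
Let $A,B$ be disjoint sets of $n$ affine points and $C$ a set of $n$ directions. They form a dual $3$-net if every line joining $A$ to $B$ has its direction in $C$, while no line joining two points of $A$, or two points of $B$, does.

\begin{example}\label{cone}
Let $2\le m<p-1$, with $m$ dividing $p-1$ or $p+1$. Two cosets of the subgroup of order $m$ on a hyperbola or an ellipse of $AG(2,p)$ give a dual $3$-net $\{A_0,B_0,C_0\}$ with $C_0$ at infinity \cite[Section 5]{bkm}. Choose coordinates so that the horizontal direction is not in $C_0$, and record the other directions as $\Delta x/\Delta y$. For $\kappa\in\F_{p^2}\setminus\F_p$ put
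\[
A=\{(\kappa x+j,y):(x,y)\in A_0,\ j\in\F_p\},\qquad C=\kappa C_0+\F_p,
\]
and define $B$ from $B_0$ in the same way. If two points of $A_0\cup B_0$ determine the direction $t$, any two points lying over them determine a direction in $\kappa t+\F_p$. All other pairs are horizontal. So $\{A,B,C\}$ is a dual $3$-net of order $mp$. At least three horizontal lines contain $p$ or more points of $S$, so $S$ is not on a conic. Like the examples in \cite[Section 4]{bkm}, this net is a projection from three-dimensional space.
\end{example}

\begin{example}\label{norm}
Let $N$ be the norm from $\F_{p^k}$ to $\F_p$. Let $H$ be a proper subgroup of $\F_p^*$ of order $m$, and let $\gamma\in\F_p^*\setminus H$. Put
\[
A=\{(t,t^{-p}):N(t)\in H\},\qquad B=\{(t,t^{-p}):N(t)\in\gamma H\}.
\]
The points with parameters $t\ne t'$ determine the slope $\sigma=-(t-t')^{p-1}/(tt')^p$, and $N(-\sigma)=1/N(tt')$. Together with $C=\{\sigma:N(-\sigma)\in\gamma^{-1}H\}$ we obtain a dual $3$-net of order $n=m(p^k-1)/(p-1)$. The set $S$ lies on the irreducible curve $x^py=1$, so by B\'ezout's theorem it is not on a conic if $n>p+1$.

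For $k=2$ the order is $m(p+1)$. For $k=3$ and $m=1$ it is $p^2+p+1$, which is divisible by neither $p$ nor $p+1$. The norm classes on this curve are the components of the $C_F$-sets of Donati and Durante \cite{dd}, and the same norm computation underlies the codes of \cite{cmp,ds}.
\end{example}

\begin{example}
Let $p=3$ and $e=(1,\kappa)$ with $\kappa\notin\F_3$. Let $v$ run over $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, and put
\[
b_v=\det(v,e)\,v,\qquad A=\{0\}\cup\{b_v+e\},\qquad B=\{e\}\cup\{b_v\}.
\]
For $v\ne v'$ and $\delta=\det(v,v')=\pm1$, Cramer's rule gives
\[
b_v+e-b_{v'}=\det(v-\delta v',e)\,(v+\delta v').
\]
Hence each point of $A$ sees $B$, and each point of $B$ sees $A$, in the five directions given by $e$ and the four vectors $v$. This is a dual $3$-net of order $5<2p$. The pairs $\{0,b_v+e\}$ and $\{e,b_v\}$ span a subnet of order $2$, so the net does not come from a group. By \cite[Section 5]{bkm}, $S$ is not on a conic.
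\end{example}

\section{R\'edei polynomials and power sums}
A \emph{weight} is a function $\nu:AG(2,\F)\to\F$ with finite support. We write $\langle\nu,f\rangle=\sum_a\nu(a)f(a)$. The weight has \emph{strength $\sigma$} if $\langle\nu,f\rangle=0$ for all $f\in\F[x,y]$ of degree at most $\sigma$. Let $\eps$ be the weight equal to $1$ on $A$, to $-1$ on $B$, and to $0$ elsewhere. Put
\[
R_A(u,v,w)=\prod_{a\in A}(w-ua_1-va_2),
\]
and define $R_B$ likewise.

\begin{lemma}\label{redei}
We have $R_A-R_B=Q(u,v)$, where $Q$ is a product of $n$ pairwise non-proportional linear forms. Moreover:
\begin{itemize}
\item[\rm(i)] if $n\le p^2$, then $\langle\eps,fg^p\rangle=0$ whenever $\deg f\le p$ and $\deg f+p\deg g<n$;
\item[\rm(ii)] if $p\nmid n$, then $\langle\eps,xy^{n-1}\rangle$ and $\langle\eps,y^n\rangle$ are not both zero.
\end{itemize}
\end{lemma}
\begin{proof}
If $l=ux+vy$ vanishes on a direction in $C$, it takes the same values on $A$ as on $B$. So the non-zero form $R_A-R_B$ of degree $n$ has $n$ distinct linear factors in $u,v$.

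Take the logarithmic derivative of $R_A/R_B=1+Q/R_B$ with respect to $u$, and expand in $1/w$:
\[
-\sum_{k\ge0}\langle\eps,xl^k\rangle w^{-k-1}=Q_uw^{-n}+O(w^{-n-1}).
\]
The same holds with $y$ and $Q_v$. If $p\nmid n$, Euler's identity shows that $Q_u$ and $Q_v$ do not both vanish at $(0,1)$. This gives (ii).

For (i) we may assume that $f$ and $g$ are monomials. We know that $\langle\eps,xl^k\rangle=\langle\eps,yl^k\rangle=0$ for $k\le n-2$. If $k=i+pj$ with $0\le i,j<p$, the coefficients of $l^k=l^i(l^j)^p$ as a form in $u,v$ are non-zero multiples of all the monomials $f_1g^p$ with $\deg f_1=i$ and $\deg g=j$. This settles $f\ne1$. Finally $\langle\eps,1\rangle=0$ and $\langle\eps,g^p\rangle=\langle\eps,g\rangle^p=0$.
\end{proof}

A \emph{dilatation} is a map $z\mapsto\zeta z+h$ with $\zeta\neq0$, that is, a perspectivity whose axis is the line at infinity.

\begin{lemma}\label{dil}
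Let $g$ be a dilatation. Suppose that $|A\cap gA|+|B\cap gB|>n$, or that $g$ is a translation with $gA=A$. Then $gA=A$ and $gB=B$.
\end{lemma}
\begin{proof}
We have $R_{gA}-R_{gB}=\zeta^nQ$, so $\zeta^nR_A-R_{gA}=\zeta^nR_B-R_{gB}$. Under the first hypothesis this form of degree $n$ has more than $n$ distinct linear factors. Under either hypothesis it therefore vanishes.
\end{proof}

\begin{lemma}\label{coll}
If $A$ is contained in a line, then either $B$ is contained in a line, or a non-trivial translation preserves $A$ and $B$.
\end{lemma}
\begin{proof}
Let $A$ lie on $y=0$, and write the directions in $C$ as $(t,1)$. For each $b\in B$ the map $g_b:t\mapsto b_1-b_2t$ takes $C$ onto $A$. Let $G$ be the group of affine maps of the line that preserve $A$. If $G$ contains a non-trivial translation, apply Lemma \ref{dil}. Otherwise $G$ is abelian and fixes a point $o$. Then $t_0=g_b^{-1}(o)$ does not depend on $b$, and $B$ lies on $x-t_0y=o$.
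\end{proof}

\begin{lemma}\label{long}
Let $n\le p^2$. A line with more than $2p$ points of $A$ contains $A$.
\end{lemma}
\begin{proof}
Let the line be $y=0$, and let the vertical direction be in $C$. There are $n$ values $\xi$ for which the line $x=\xi$ contains points $(\xi,\alpha)\in A$ and $(\xi,\beta)\in B$. Regard $\alpha$ and $\beta$ as functions of $\xi$.

The pairing $\sum_\xi(\alpha-\beta)\varphi\psi$ on functions of $\xi$ is non-degenerate, and $\sum_\xi(\alpha-\beta)\xi^k=0$ for $k\le n-2$. So the polynomials of degree at most $d$ form the orthogonal complement of those of degree at most $n-2-d$. Put $h_j=(\alpha^j-\beta^j)/(\alpha-\beta)$. Lemma \ref{redei}(i), applied to $x^ky^{p+1}$ and $x^ky^{2p+1}$, shows that $h_{p+1}$ and $h_{2p+1}$ are polynomials in $\xi$ of degrees at most $p$ and $2p$. Thus
\[
h_{p+1}^2-h_{2p+1}=\alpha\beta(\alpha-\beta)^{2p-2}
\]
is a polynomial of degree at most $2p$ with more than $2p$ zeros. As $\beta$ and $\alpha-\beta$ never vanish, $\alpha=0$ for all $\xi$.
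\end{proof}

\section{A curve of low degree through two components}
Let $\Gamma$ be a squarefree polynomial of degree $D$ vanishing on a finite set $T$. We use the same letter for a polynomial and its curve. Choose coordinates so that $\Gamma$ is monic of degree $D$ in $y$ and the points of $T$ have distinct abscissas.

For a factor $\Delta$ of $\Gamma$ of degree $d$, put $K_\Delta=\F(x)[y]/(\Delta)$. The \emph{degree} of an element $\sum_{j<d}c_j(x)y^j$ is $\max_j(\deg c_j+j)$, where $\deg c_j$ is the degree of the numerator minus that of the denominator. The element is a \emph{polynomial} if all the $c_j$ are. Reduction modulo $\Delta$ does not increase degrees. Hence $\deg\varphi\psi\le\deg\varphi+\deg\psi$, and clearly $\deg x^k\varphi=k+\deg\varphi$.

For a weight $\nu$ supported in $T$ define
\[
\Omega_\nu=\sum_{a\in T}\nu(a)\,\frac{\Gamma(a_1,y)}{(x-a_1)(y-a_2)}\in K_\Gamma .
\]
In classical terms, $\Omega_\nu\,dx/\Gamma_y$ is a differential with residues $\nu$.

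\begin{lemma}\label{omega}
\begin{itemize}
\item[\rm(i)] For $f\in\F[x,y]$, the element $f\Omega_\nu-\Omega_{f\nu}$ is a polynomial.
\item[\rm(ii)] If $\nu$ has strength $\sigma$, then $\deg\Omega_\nu\le D-3-\sigma$.
\item[\rm(iii)] If $\Delta$ is irreducible and $\nu(a)\ne0$ for some $a$ not on $\Gamma/\Delta$, then $\Omega_\nu\ne0$ in $K_\Delta$.
\item[\rm(iv)] If $\Omega_\nu$ is invertible in $K_\Delta$ and has degree at most $-e$ there, then $|T\cap\Delta|\ge de$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Modulo $\Gamma$, the summand belonging to $a$ becomes a polynomial when multiplied by $x-a_1$ or by $y-a_2$.

(ii) Write $(\Gamma(a_1,y)-\Gamma(a_1,a_2))/(y-a_2)=\sum_j\gamma_j(a)y^j$ with $\deg\gamma_j\le D-1-j$. Then $\Omega_\nu=\sum_{j,k}\langle\nu,x^k\gamma_j\rangle x^{-k-1}y^j$. A non-zero term has $k+D-1-j>\sigma$.

(iii) If $\Omega_\nu=0$ in $K_\Delta$, multiply by $x-a_1$ and put $x=a_1$. Then $\Delta(a_1,y)$ divides $\Gamma(a_1,y)/(y-a_2)$, so $a$ lies on $\Gamma/\Delta$.

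(iv) Consider the matrix of multiplication by $\Omega_\nu$ in the basis $1,y,\dots,y^{d-1}$. Its $(i,j)$ entry has degree at most $j-i-e$. So its determinant is a non-zero rational function of degree at most $-de$. The matrix has at most a simple pole at $x=a_1$. The residue there acts on $\F[y]/(\Delta(a_1,y))$ and kills the multiples of $y-a_2$. It therefore has rank at most one, and it is zero if $a\notin\Delta$. Hence the determinant has at most $|T\cap\Delta|$ finite poles, all simple.
\end{proof}

If $\Gamma$ has least degree among the curves through the support of $\nu$, it is squarefree and (iii) applies to each irreducible factor. Then $\Omega_\nu$ is invertible in $K_\Gamma$, and we obtain the following bound.

\begin{corollary}\label{cb}
If a weight of strength $\sigma$ has support $T$, and $D$ is the least degree of a curve through $T$, then $|T|\ge D(\sigma+3-D)$.
\end{corollary}

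From now on $p<n\le p^2$, and we write $n=rp+s$ with $1\le s\le p$. We let $\Gamma$ be a curve of least degree $D$ through $S$, and put
\[
q=p+3-D.
\]
Suppose that $D\le p$. For any factor $\Delta$ of $\Gamma$ of degree $d$, the weight $\Delta\eps$ has strength $p-d$. The least degree of a curve through its support is $D-d$. Therefore
\begin{equation}\label{off}
|S\setminus\Delta|\ge(D-d)q,\qquad\text{and in particular}\qquad 2n\ge Dq.
\end{equation}
Also, each line contained in $\Gamma$ has at least $q$ points of $S$ that lie on no other factor.

\begin{lemma}\label{degree}
If $p\ge11$ and $n\le2p$, then $D\le4$. If $n\le p^2/9$, then $D<p/3$.
\end{lemma}
\begin{proof}
In both cases $i=4r+1\le p$. Use coordinates in which the vertical direction is in $C$. The monomials $x^ky^e$ with $k<n$ and $e\in\{0,1\}$ then form a basis of the functions on $S$. Write $k=k_0+pk_1$ with $0\le k_0<p$. By Lemma \ref{redei}(i), the weight $x^ky^e\eps$ has strength $i$ if $k_0+e+i\le p$ and $k+e+i<n$.

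This excludes $2i-1$ monomials for each $k_1<r$, and at most $2i+1$ for $k_1=r$. So the polynomials of degree at most $i$ induce on $S$ a space of dimension at most
\[
(2i-1)r+2i+1=8r^2+9r+3<8r^2+10r+3=\binom{i+2}{2}.
\]
Hence $D\le4r+1$.

In the first case $r=1$, and $D=5$ contradicts (\ref{off}) because $5(p-2)>4p$. In the second case $D<(p+3)/2$. The function $D(p+3-D)$ increases in that range and exceeds $2p^2/9$ at $D=p/3$.
\end{proof}

\section{The case $n<2p$}
\begin{theorem}\label{small}
Let $\{A,B,C\}$ be a dual $3$-net of order $n<2p$ in characteristic $p\ge11$. If $C$ is on a line, then $A\cup B$ is on a conic.
\end{theorem}

Example \ref{cone} with $m=2$ shows that the bound is sharp.

For the proof, \cite{bkm} allows us to assume $n=p+s$ with $1\le s<p$. Suppose that $D\ge3$. By Lemma \ref{degree} and (\ref{off}), either $D=3$ and $s\ge6$, or $D=4$ and $s\ge p-2\ge9$. For a linear form $l=ux+vy$ the weight $l^p\eps$ has strength $s-1$. By Lemma \ref{omega},
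\[
\theta_l=l^p\Omega_\eps-\Omega_{l^p\eps}=u^p\theta_x+v^p\theta_y
\]
is a polynomial of degree at most $D-3$. We need two facts.

(a) \emph{The polynomial $\theta_x$ vanishes on no irreducible factor of $\Gamma$.} If $\theta_x=0$ in $K_\Delta$, then $\deg\Omega_\eps\le D-2-n$ there, so $|S\cap\Delta|\ge d(n+2-D)$. For $D=3$ the polynomial $\theta_x$ is constant, so we may take $\Delta=\Gamma$ and get $2n\ge3(n-1)$. For $D=4$, (\ref{off}) gives $2n\ge n-2+3(p-1)$. Both inequalities are false.

(b) \emph{If $l$ vanishes at a point at infinity of an irreducible factor $\Delta$, then $\theta_l$ vanishes on $\Delta$.} Take a place of $K_\Delta$ centred at that point, and let $\operatorname{ord}x=-\mu<0$. Then $\operatorname{ord}l\ge1-\mu$, and $\operatorname{ord}\varphi\ge-\mu\deg\varphi$ for all $\varphi$. Lemma \ref{omega}(ii) gives
\[
\operatorname{ord}(\theta_l/x^{D-3})\ge\min\{p,\mu(s-1)\}>d(D-3),
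\]
and (b) follows from B\'ezout's theorem.

Suppose that $\theta_l=0$ for some $l\neq0$ vanishing at a point at infinity of $\Gamma$. By (a) and (b), $\Gamma$ has no other point at infinity. In new coordinates its leading form is $y^D$. Since $s>D$, both $y^s$ and $xy^{s-1}$ agree on $S$ with polynomials of degree less than $s$. As $y^p\eps$ has strength $s-1$, this contradicts Lemma \ref{redei}(ii).

So the polynomials $\theta_l$ in (b) are non-zero. Hence $D=4$, and $\Gamma$ consists of four pairwise non-parallel lines of the pencil spanned by $\theta_x$ and $\theta_y$. Take their common point as the origin. Each line has at least $p-1$ points of $S$ and therefore meets only one of $A,B$. In particular, the origin is not in $S$. Since $2n<4p$, one line has exactly $p-1$ points.

Let $\tau_j$ and $e_j$ be the power sums and the elementary symmetric functions of the abscissas of these points. Apply Lemma \ref{redei}(i) to the product of the other three lines and a power of $x$. This gives $\tau_3=\dots=\tau_p=0$. Replacing one of the three lines by its $p$-th power gives $\tau_{p+2}=\tau_{p+3}=0$. By Vandermonde's determinant, no $p-1$ consecutive power sums vanish, so $\tau_2\ne0$ and $\tau_{p+1}\ne0$. Newton's identities of degrees $p+2$ and $p+3$ now give $e_1=e_2=0$. Hence $\tau_2=0$, a contradiction. This proves Theorem \ref{small}.

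\section{Two components are on a conic or on few lines}
\begin{theorem}\label{lines}
Let $\{A,B,C\}$ be a dual $3$-net of order $n\le p^2/9$ in characteristic $p$, with $C$ on a line. If $A\cup B$ is not on a conic, then it is covered by fewer than $3n/p$ lines, each containing more than $2p/3$ of its points.
\end{theorem}

By \cite{bkm} and Theorem \ref{small} we have $n\ge2p$, so $p\ge19$. Also $3\le D<p/3$, so $q>2p/3$. In view of (\ref{off}), it suffices to show that $\Gamma$ is a product of lines. Suppose that it has an irreducible factor $\Delta$ of degree $d\ge2$. The next lemma shows that $\Delta$ contains too many points. Write $\Omega_j=\Omega_{x^{pj}\eps}$.

\begin{lemma}\label{key}
Let $\rho\ge1$, $\sigma\le p$ and $\sigma+\rho p<n$. Put $e=D-3+p-\sigma$ and $k=\lfloor de/p\rfloor$, and assume that $2e+d-2<p$. Then
\[
|S\cap\Delta|\ge d\big(p(\rho+1-k)-e\big).
\]
If $k=0$, then $\Omega_{j+1}=x^p\Omega_j$ in $K_\Delta$ for $0\le j<\rho$.
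\end{lemma}
\begin{proof}
We may assume $k\le\rho$. We work in the field $K_\Delta$ and put ${\bf z}=(1,x^p,y^p)$. For a form $G(Z_0,Z_1,Z_2)$ of degree $\rho$ over $\F$, let $\Omega(G)=\Omega_{G({\bf z})\eps}$. This has degree at most $e-p$, by Lemmas \ref{redei}(i) and \ref{omega}(ii). For $G$ of degree $\rho-1$ consider the cross product
\[
\Theta(G)={\bf z}\times\big(\Omega(GZ_0),\Omega(GZ_1),\Omega(GZ_2)\big).
\]
By Lemma \ref{omega}(i), its entries are polynomials of degree at most $e$. From the definition,
\begin{equation}\label{syz}
\Theta(G)\cdot{\bf z}=0,\qquad \sum_{j=0}^2\Theta_j(G'Z_j)=0\quad(\deg G'=\rho-2).
\end{equation}

We claim that there are a linear form $H$ over $\F$ and a point $a\in S$, not on $\Gamma/\Delta$, such that $H({\bf z}(a))\ne0$ and $\Theta$ vanishes on all multiples of $H^k$. If $\Theta$ is identically zero, take $H=Z_0$. Assume that it is not.

A non-zero polynomial vector parallel to ${\bf z}$ has an entry of degree at least $p$. So two polynomial vectors orthogonal to ${\bf z}$ are proportional if their degrees add up to less than $p$. The non-zero derivation $\partial=\Delta_y\partial_x-\Delta_x\partial_y$ of $K_\Delta$ kills ${\bf z}$ and raises the degree of a polynomial by at most $d-2$. Hence the vectors $\Theta(G)$ are proportional to one another and to their own derivatives. We may thus write $\Theta(G)=\lambda(G)L$, where $L$ is a fixed vector with one entry equal to $1$, and $\partial L=0$. The entries of $L$ are therefore $p$-th powers in $K_\Delta$. Extend $\lambda$ linearly to forms with coefficients in $K_\Delta$. By (\ref{syz}) it kills the multiples of $L\cdot Z$.

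The vector $L$ is not constant, because $L\cdot{\bf z}=0$ and $\Delta$ is not a line. So the function $L\cdot{\bf z}(a)$ is identically zero for at most one point $a$. By the minimality of $D$, at least three points of $S$ are off $\Gamma/\Delta$. Choose $a$ among them with $L\cdot{\bf z}(a)\ne0$. Then choose a non-singular affine point $o$ of $\Delta$ at which $L$ is regular and $L(o)\cdot{\bf z}(a)\ne0$. Put $H=L(o)\cdot Z$.

The entries of $L-L(o)$ vanish at $o$ to order at least $p$. On forms over $\F$ the values of $\lambda$ are polynomials. So for $G$ of degree $\rho-1-k$ over $\F$,
\[
\lambda(H^kG)=\lambda\big((H-L\cdot Z)^kG\big)
\]
vanishes at $o$ to order at least $pk$. Let $L_j$ be a non-constant entry of $L$. Then $\lambda(H^kG)(L_j-L_j(o))$ is a polynomial of degree at most $e$. It vanishes at $o$ to order at least $p(k+1)>de$, so it is zero by B\'ezout's theorem. This proves the claim.

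The claim gives $\Omega(H^kGZ_1)=x^p\Omega(H^kGZ_0)$. For $k=0$ this includes the last assertion of the lemma. In general it yields
\[
\Omega(H^kZ_1^{\rho-k})=x^{p(\rho-k)}\,\Omega(H^kZ_0^{\rho-k}).
\]
So $\Omega(H^kZ_0^{\rho-k})$ has degree at most $e-p(\rho+1-k)$. It is non-zero by Lemma \ref{omega}(iii), and Lemma \ref{omega}(iv) gives the bound.
\end{proof}

Suppose first that $D\le4$. Put $\rho=\lfloor n/p\rfloor-1$. Let $\sigma=p-1$ if $p\mid n$, and $\sigma=p$ otherwise. Then $N=\sigma+\rho p>2n/3$. Lemma \ref{key} applies with $e\le2$ and $k=0$. For $j<\rho$ the weight $x^{pj}\eps$ has strength $p$. So $x^p\Omega_j-\Omega_{j+1}\in K_\Gamma$ is a polynomial of degree at most $D-3\le1$. It vanishes on $\Delta$, hence it is zero. Thus $\deg\Omega_0\le D-3-N$ in $K_\Gamma$. Lemma \ref{omega}(iv) gives $2n\ge D(N+3-D)\ge3N$, a contradiction.

Now let $D\ge5$, so that $r\ge2$ by Lemma \ref{degree}. Since $D<p/3$, Lemma \ref{key} applies with $\sigma=p$, $\rho=r-1$ and $e=D-3$. Together with (\ref{off}) it gives
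\[
2n\ge Dq+dp\max\{0,r-1-k\}\ge Dq+2p(r-1-k).
\]
As $n\le(r+1)p$, we obtain
\[
(D-4)p\le D(D-3)+2pk,\qquad k\le\lfloor D(D-3)/p\rfloor .
\]
It follows that $p\le D(D-3)$ and $(D-4)p\le3D(D-3)$. The first inequality gives $D\ge7$, and $D\ge8$ if $p\ge29$. For $p=19,23,29$ this already contradicts $D<p/3$ or $Dq\le2p^2/9$. For $p\ge31$ the second inequality gives $p\le3D+6$, and then
\[
2n\ge Dq\ge\frac{(p-6)(2p+15)}{9}>\frac{2p^2}{9}.
\]
This contradiction proves Theorem \ref{lines}.

\section{Two components are on a union of lines}\label{class}
\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\{A,B,C\}$ be a dual $3$-net of order $n\le cp^2$ in characteristic $p$, with $C$ on a line $\ell$. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $A\cup B$ is on a conic.
\item[\rm(ii)] $n=mp$, where $m\ge2$ divides $p-1$ or $p+1$, and a group of $p$ elations with axis $\ell$ preserves $A$ and $B$.
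\item[\rm(iii)] $n=m(p+1)$, where $m\ge2$ divides $p-1$, and a group of $p+1$ homologies with axis $\ell$ preserves $A$ and $B$.
\end{itemize}
Conversely, for each order $n\le cp^2$ listed in {\rm(ii)} or {\rm(iii)}, there is such a dual $3$-net in $PG(2,p^2)$ for which {\rm(i)} fails.
\end{theorem}

The converse follows from Examples \ref{cone} and \ref{norm}. In this section we find the group. The conditions on $m$ are proved in Section \ref{quot}.

The constants implied by $O(\cdot)$ are absolute and do not depend on $c$, which is taken sufficiently small in terms of them. Assume that (i) fails. Then $n\ge2p$, so $p\ge2/c$ is large. By the previous section, $\Gamma$ consists of $D<3n/p\le3cp$ lines. Each of them meets only one of $A,B$, and we speak of $A$-lines and $B$-lines.

If $A$ or $B$ is collinear, Lemma \ref{coll} provides a group of $p$ elations. So we assume that there are at least two lines of each kind. Let $Y_\Lambda$ be the set of points of $S$ that lie on the line $\Lambda$ and on no other line of $\Gamma$. By (\ref{off}) and Lemma \ref{long},
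\[
q\le|Y_\Lambda|\le2p.
\]

We identify $\Lambda$ with $\F$ by an affine parameter $x$. Fix a large absolute constant $K$. A subset $Y$ of $Y_\Lambda$ is a \emph{piece} if there is an irreducible polynomial $\Phi(x,X)$, of total degree at most $K$ and of degree $j\in\{1,2\}$ in $X$, such that
\[
\Phi(a,a^p)=0\quad(a\in Y),\qquad |Y|\ge jq-K.
\]
We call $\Phi$ the \emph{curve} of $Y$. The line $\Lambda$ is \emph{good} if $Y_\Lambda$ is a piece, or if $n>3p$ and $Y_\Lambda$ is the union of two pieces with different curves. We fix such a decomposition for each good line and consider only these pieces.

\begin{lemma}\label{good}
If some $A$-line is not good, then $D\le5$, there are exactly two $A$-lines, and the other one is good. The same holds for $B$-lines.
\end{lemma}
\begin{proof}
Fix $\Lambda$, and put $k=|Y_\Lambda|$, $\nu=(\Gamma/\Lambda)\eps$ and
\[
\omega_j=\sum_{a\in Y_\Lambda}\frac{\nu(a)a^{pj}}{x-a}.
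\]
Lemma \ref{redei}(i) gives
\begin{equation}\label{deg}
\deg\omega_j\le D-3-\min\{p,\,n-1-jp\}.
\end{equation}
The functions $\theta_j=x^p\omega_j-\omega_{j+1}$ are polynomials. Any $2\times2$ minor of the matrix $(\omega_{i+j})$ has at most simple poles, all in $Y_\Lambda$, because the residue matrices have rank at most one. The \emph{height} of a rational function in lowest terms is the larger of the degrees of its numerator and denominator.

\emph{Case 1: $n\ge4p-40$.} Put $t=\max\{4,r\}$. Then $D=O(t)$, and $\deg\omega_j\le-q+O(1)$ for $j<t$. Consider
\[
M=\begin{pmatrix}\omega_0&\cdots&\omega_{t-2}\\ \omega_1&\cdots&\omega_{t-1}\end{pmatrix}.
\]

Suppose that $M$ has rank one, and put $\pi=\omega_1/\omega_0$. Then $\pi(a)=a^p$ on $Y_\Lambda$, and $\theta_{t-2}=\pi^{t-2}\theta_0$. If $\theta_0=0$, then $\omega_2=x^{2p}\omega_0$, which is impossible as $\deg\omega_0\ge-k\ge-2p$. The polynomials $\theta_0$ and $\theta_{t-2}$ have degree $O(t)$. So $\pi$ has height $O(1)$, and $Y_\Lambda$ is a piece.

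Suppose that $M$ has rank two. Its minors, multiplied by $\prod_{a\in Y_\Lambda}(x-a)$, are polynomials of degree at most $k-2q+O(1)=O(t)$. In particular $k\ge2q-O(1)$. By linear algebra there is a non-zero $\Phi=\Phi_0+\Phi_1X+\Phi_2X^2$, with $\Phi_j\in\F[x]$ of degree at most $k/3$, such that $\Phi(a,a^p)=0$ on $Y_\Lambda$. For $0\le i\le t-3$ the function $\sum_j\Phi_j\omega_{i+j}$ has no finite pole and has negative degree, so it is zero. These relations persist when the $\Phi_j$ are divided by their greatest common divisor. Taking residues shows that the vanishing on $Y_\Lambda$ persists too. So we assume the $\Phi_j$ coprime, of maximal degree $\alpha$.

The rows of $M$ span the kernel of the $(t-3)\times(t-1)$ matrix whose rows are the shifts of $(\Phi_0,\Phi_1,\Phi_2)$. This band matrix has full rank for every value of $x$, and so has its coefficient of $x^\alpha$. Its maximal minors are therefore coprime, and their largest degree is $\alpha(t-3)$. Up to sign they are proportional to the complementary minors of $M$. Hence $\alpha(t-3)=O(t)$ and $\alpha=O(1)$.

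If an irreducible factor of $\Phi$ vanishes on all of $Y_\Lambda$, then $Y_\Lambda$ is a piece. Otherwise $\Phi=\Psi\Psi'$ with both factors linear in $X$. The function $\Psi'_0\omega_0+\Psi'_1\omega_1$ is then non-zero and has degree at most $-q+O(1)$. Its finite poles are simple and lie at points $a\in Y_\Lambda$ with $\Psi(a,a^p)=0$. So $\Psi$ defines a piece, and so does $\Psi'$. In Case 1 all lines are therefore good.

\emph{Case 2: $n\le2p+40$.} Here $k\le n-q\le p+O(1)$. By (\ref{deg}), $\omega_1/\omega_0$ has height $O(1)$. Again all lines are good.

\emph{Case 3: $2p+40<n<4p-40$.} Here $D\le11$ and $q\ge p-8$, so there are at most three lines of each kind. If $\omega_1^2=\omega_0\omega_2$, the rank one argument with $t=3$ shows that $\Lambda$ is good. Otherwise (\ref{deg}) gives $k\ge\min\{2p,n-p\}-17$. A set of $n$ points has no room for two such lines, nor for one such line and two others.
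\end{proof}

An affine map $x\mapsto\alpha x+\beta$ acts on curves by $(x,X)\mapsto(\alpha x+\beta,\alpha^pX+\beta^p)$. Two different irreducible curves of degree at most $K$ have at most $K^2$ common points. A piece $Y$ is \emph{linear} if its curve is a line. In that case the solutions of $\Phi(x,x^p)=0$ form an orbit $O_Y$ of a group $T_Y$ of $p$ translations.

\begin{lemma}\label{energy}
Let $Y$ be a piece on $\Lambda$, let $\Lambda'$ be a line of the other kind, and let $o=\Lambda\cap\Lambda'$. If $Y$ is linear, then $o$ is at infinity or $o\in O_Y$. If $Y$ is not linear, then $o$ is an affine point that does not depend on $\Lambda'$. In this case, with $x=0$ at $o$, the curve of $Y$ is $x^iX^j=\gamma$, where $\gamma\ne0$ and $0<|i|\le K$.
\end{lemma}
\begin{proof}
Let $G$ be the group of dilatations with centre $o$ that preserve the curve of $Y$, and put $k'=|Y_{\Lambda'}|$. Count the quadruples with $a,a'\in Y$ and $b,b'\in Y_{\Lambda'}$ for which $ab$ and $a'b'$ have the same direction. There are only $n$ directions, so by the Cauchy--Schwarz inequality there are at least $(|Y|k')^2/n$ quadruples.

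The dilatation with centre $o$ that takes $b$ to $b'$ also takes $a$ to $a'$. Unless it belongs to $G$, there are at most $K^2$ choices for $a$. Hence
\[
(|Y|k')^2/n\le K^2k'^2+|G|\,k'\,|Y|.
\]
Both $|Y|$ and $k'$ lie between $p/2$ and $2p$, so $|G|>K^2$ if $c$ is small.

If a non-trivial translation preserves the curve, the curve has $p>K$ collinear points and is a line. This settles the case where $o$ is at infinity. Let $o$ be the origin. For $\zeta\in G$, all monomials $x^iX^j$ of $\Phi$ give the same value $\zeta^{i+pj}$. If their exponents $(i,j)$ were not collinear, the order of $G$ would divide a non-zero determinant of absolute value at most $K^2$. So they are collinear, and the irreducible curve is $x^iX^j=\gamma$. As $Y$ is large, $i$, $j$ and $\gamma$ are non-zero.

If this curve is a line, it passes through the origin. Otherwise its stabilizer in the affine group of $\Lambda$ contains no non-trivial translation. The stabilizer is then abelian, and $o$ is its unique fixed point.
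\end{proof}

Both $A$ and $B$ contain pieces. For pieces $Y\subseteq A$ and $Y'\subseteq B$, some direction is determined by at least $|Y||Y'|/n>K^2$ pairs. The parallel projection in that direction takes the curve of $Y$ to the curve of $Y'$. So the curves of all pieces are affinely equivalent. We now construct a group $G$ of dilatations with a common centre $o$ such that
\begin{itemize}
\item[(I)] every piece lies in a $G$-orbit, of which it misses $O(D)$ points;
\item[(II)] all $A$-lines, or all $B$-lines, pass through $o$.
\end{itemize}

Suppose that the pieces are not linear. By Lemma \ref{energy}, all lines of $\Gamma$ pass through one affine point $o$. Each piece lies in a set $x^N=\gamma$, with the same $N=jp+i$ for all pieces. We take for $G$ the group of $N$ homologies with centre $o$.

Suppose that the pieces are linear. We first show that \emph{each good line is parallel to at least two other lines of $\Gamma$}. Let $Y$ be a piece on $\Lambda$, and choose $x$ so that $O_Y=\F_p$. If $Y=Y_\Lambda$, put $\nu=(\Gamma/\Lambda)\eps$. If there is a second piece, with curve $X=\alpha x+\beta$, put $\nu=(x^p-\alpha x-\beta)(\Gamma/\Lambda)\eps$.

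In both cases $\nu$ is supported in $\F_p$, and Lemma \ref{redei}(i) gives $\langle\nu,x^i\rangle=0$ for $i\le q-2$. In the second case we use $n>3p$, and we replace $x^{q-2}$ by $x^{p+q-3}$. So $\nu$, as a function on $\F_p$, is a polynomial of degree at most $D-3$. On $Y$ it agrees with a non-zero multiple, of degree at most $D$, of the restriction of $\Gamma/\Lambda$ to $\Lambda$. That restriction therefore has degree at most $D-3$, as asserted.

Next we show that all the groups $T_Y$ coincide. If $Y\subseteq A$ and $Y'\subseteq B$ lie on parallel lines, the projection above is a translation, so $T_Y=T_{Y'}$. If some line is not good, then $D\le5$. All good lines then lie in one parallel class of at least three lines, so the groups coincide. By Lemma \ref{good}, this class contains all lines of one kind.

Assume that all lines are good. There are two pieces $Y_1,Y_2$, on different lines of the same kind, with the same group $T$. This is clear if some parallel class contains both kinds of line. Otherwise two $A$-lines and two $B$-lines form a parallelogram, and by Lemma \ref{energy} the pieces on opposite sides have the same group. Say $Y_1,Y_2\subseteq A$.

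Let $Y'\subseteq B$ be a piece not parallel to them. By Lemma \ref{energy}, $O_{Y'}$ meets $O_{Y_1}$ and $O_{Y_2}$. So the three pieces lie in one orbit of $T\oplus T_{Y'}$, an affine plane of order $p$. A point of $Y'$ then sees more than $p+1$ points of $A$ in at most $p+1$ directions, which is impossible. Hence all pieces of $B$ have group $T$, and by symmetry so do all pieces of $A$. In the linear case we take for $G$ the common group of the pieces. This establishes (I) and (II).

We claim that every $g\in G$ preserves $A$ and $B$. If all lines are good, (I) gives
\[
|A\cap gA|+|B\cap gB|\ge2n-O(D^2)>n,
\]
since $D^2<9cn$. Otherwise $D\le5$, and by (II) we may assume that all $A$-lines pass through $o$. If they are all good, then $|A\setminus gA|=O(1)$. The same bound holds if one of them, $\Lambda$, is not good. To see this, take $b\in B\cap gB$. The lines through $b$ match $A\setminus gA$ with $gA\setminus A$. Two matched points cannot both lie on $\Lambda$, and only $O(1)$ points of these two sets are off $\Lambda$. As $|B\cap gB|\ge p-O(1)$, the sum again exceeds $n$. The claim now follows from Lemma \ref{dil}.

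It remains to show that $N=p+1$ in the non-linear case. Take $o$ as the origin. Each line $\Lambda$ carries one or two orbits of size $N$. Let $\tau_h$ be the power sums of the abscissas of the points of $S\cap\Lambda$. Then $\tau_h\ne0$ for some $h\in\{N,2N\}$ with $h\le|S\cap\Lambda|$. In particular $h\le2p$ and $h<n$.

On $\Lambda$ the polynomial $\Gamma/\Lambda$ is a non-zero constant times $x^{D-1}$. So Lemma \ref{redei}(i) excludes $D-1\le h\le p$ and $p+D-1\le h\le2p$. Hence $h=N=p+i$ with $1\le i\le K$. Each line now carries a single orbit, so $n=mN$ and $D=2m$ with $m\ge2$.

Suppose that $i\ge2$. Multiply together the $p$-th powers of $m-1$ of the lines other than $\Lambda$, the remaining $m$ such lines, and $x^{(m-1)i-m}$. Lemma \ref{redei}(i) applies to this product, since $(m-1)i\le cKp\le p$. It gives $\tau_{(m-1)N}=0$, which is false. Thus $N=p+1$.

\section{The orders that occur}\label{quot}
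We now have a group $G$ of order $p$ or $p+1$ that preserves $A$ and $B$, and $n=m|G|$ with $2\le m<p$. There is nothing more to prove for $m=2$, so let $m\ge3$. We pass to the orbits of $G$, using the following variant of \cite[Theorem 5.1]{bkm}.

\begin{lemma}\label{pte}
Let $3\le m<p$. Let $\bar A,\bar B$ be disjoint sets of $m$ points in an affine space over $\F$, whose union is not collinear. Suppose that every polynomial of degree less than $m$ has the same sum over $\bar A$ as over $\bar B$. Then there are a point $o$ and independent vectors $e_1,e_2$ such that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\bar A$ and $\bar B$ consist of the points $o+te_1+t^{-1}e_2$ with $t^m=1$ and with $t^m=\gamma$ respectively, for some $\gamma\ne0,1$.
\item[\rm(b)] $\bar A=\{o+te_1:t^m=1\}$ and $\bar B=\{o+te_2:t^m=1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
First let the points be coplanar. Evaluation of the polynomials of degree less than $m$ at the $2m$ points is not surjective, and $m(m+1)/2\ge2m$. So the points lie on a curve of degree less than $m$. By Corollary \ref{cb} they lie on a conic. Newton's identities are available up to degree $m$.

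On the parabola $y=x^2$, the abscissas of $\bar A$ and $\bar B$ would have the same first $m$ power sums, which is impossible. On the hyperbola $xy=1$, the polynomials $\prod(T-x)$ over $\bar A$ and over $\bar B$ differ exactly in the constant term. The same holds for $\prod(T-1/x)$. So their intermediate coefficients vanish, and (a) holds.

If the conic is a pair of lines, each line contains at least $m$, hence exactly $m$, points not on the other. Give the points of $\bar A$ and $\bar B$ the signs $+$ and $-$. If the lines are parallel, the signed power sums of degrees $0,\dots,m-2$ vanish on each. Each line then has $m/2$ points of either sign, with the same first $m/2$ power sums, which is impossible. If the lines are the coordinate axes, the signed power sums of degrees $1,\dots,m-1$ vanish on each. By Newton's identities only one sign occurs on each axis, and (b) holds.

In (a) and (b), a line meeting both $\bar A$ and $\bar B$ contains only two of the points. Suppose that the points are not coplanar. Take a plane through a point of $\bar A$, a point of $\bar B$ and a third point. Project along a general vector parallel to this plane, and then generically onto a plane. The image consists of $2m$ distinct non-collinear points, and the three chosen points have become collinear. This contradicts the planar case.
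\end{proof}

The product of the linear factors of $R_A$ or $R_B$ over the $G$-orbit of $a=(x,y)$ has the form $W-{\bf u}\cdot\bar a$. If $G$ is generated by the translation $(1,0)$, then
\[
W=w^p-u^{p-1}w,\qquad{\bf u}=(u^p,-u^{p-1}v,v^p),\qquad\bar a=(x^p-x,\,y,\,y^p).
\]
If $G$ consists of homologies centred at the origin, then
\[
W=w^{p+1},\qquad{\bf u}=(u,v)^{\top}(u^p,v^p),\qquad\bar a=(x,y)^{\top}(x^p,y^p),
\]
where matrices are regarded as vectors of length four. We obtain disjoint sets $\bar A,\bar B$ of $m$ points such that, with $W$ an indeterminate,
\begin{equation}\label{bar}
\prod_{\bar a\in\bar A}(W-{\bf u}\cdot\bar a)-\prod_{\bar b\in\bar B}(W-{\bf u}\cdot\bar b)=Q(u,v).
\end{equation}

These sets satisfy the hypotheses of Lemma \ref{pte}. For homologies, the equality of the sums is Lemma \ref{redei}(i). For translations, (\ref{bar}) shows that $({\bf u}\cdot\bar a)^j$ has equal sums for $j<m$, and the monomials of degree $j<p$ in the entries of ${\bf u}$ are linearly independent. If all the points were on a line $o+\F e$, then putting $W={\bf u}\cdot o$ in (\ref{bar}) would make $Q$ an $m$-th power, contrary to Lemma \ref{redei}.

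Let $G$ consist of translations. As $S$ is not on two lines, $y$ is non-constant on $\bar A$ or on $\bar B$. Parametrize that set by the $m$-th roots of unity $t$. By Lemma \ref{pte}, both $y$ and $y^p$ are linear combinations of $1,t,t^{-1}$. The linear independence of characters gives $p\equiv\pm1\pmod m$.

Let $G$ consist of homologies. By Section \ref{class}, different orbits lie on different lines through the origin. So the $2m$ matrices of rank one have pairwise different column spaces and pairwise different row spaces. No three of them are collinear, and (a) holds. The determinant of $M(t)=o+te_1+t^{-1}e_2$ has $2m>4$ zeros, so it vanishes identically. Thus $tM(t)=U(t)^{\top}V(t)$, where $U$ and $V$ are polynomial vectors. Both have degree one, because the row and column spaces vary. After a linear change of $x,y$ we have $U=(1,t)$.

For $t^m=1$ the vector $V(t)$ is proportional to $(1,t^p)$. So the characters $1,t,t^p,t^{p+1}$ are linearly dependent, and $m$ divides $p-1$ or $p+1$. In the latter case $V=\kappa(t,1)$ for a constant $\kappa$, and
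\[
{\bf u}\cdot M(t)=\kappa(u^{p+1}+v^{p+1})+\kappa\,uv\,(tu^{p-1}+t^{-1}v^{p-1}).
\]
Putting $W=\kappa(u^{p+1}+v^{p+1})$ in (\ref{bar}) shows that $(uv)^m$ divides $Q$, contrary to Lemma \ref{redei}. Hence $m\mid p-1$, and Theorem \ref{main} is proved.

\end{document}
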